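# Higher cycles on very general hypersurface sections: a proof by the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller-Stach and Saito proved that indecomposable $K_1$- and $K_2$-cycles on a very general union of hypersurface sections of a surface in $\mathbb P^3$ are boundaries of cycles on the complement. We give a short algebraic proof. It differentiates with respect to the coefficients of the equations and applies the residue theorem on each curve. It needs no Hodge theory or Jacobian rings, and it lowers the degree bounds from $5$ and $6$ to $3$ and $4$.

## 1. Introduction

Let $S$ be a connected smooth affine scheme over a field of characteristic zero, for example the spectrum of that field. Let $X\subset\mathbb P^3_S$ be a smooth family of surfaces of degree $d$. For $1\le i\le m$, let $Z_i\subset X$ be a smooth family of curves cut out by a form $G_i$ of degree $e_i\ge1$. Assume that $Z=\bigcup Z_i$ has relative normal crossings, and put $U=X\setminus Z$. As in [MS], higher Chow groups are tensored with $\mathbb Q$, and
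$$CH^r(Z,r)^{\rm ind}=\operatorname{Coker}\Big(\bigoplus_i CH^r(Z_i,r)\to CH^r(Z,r)\Big).$$

The pair $(X,Z)$ is *very general* (or *complete*, in [MS, Def. 1-1]) if $S$ dominates the moduli space over $\mathbb Q$ of such pairs up to projective equivalence. Applying a generic element of $GL_4$ and rescaling the equations generically gives the only consequence that we need:

**(G)** Over some algebraically closed extension $L$ of the function field of $S$, and in suitable coordinates, $X$ and the $Z_i$ are defined by forms $G_0,G_1,\dots,G_m$ whose coefficients are algebraically independent over $\mathbb Q$. Here $X=\{G_0=0\}$, and we put $e_0=d$.

**Theorem.** *Let $(X,Z)$ be very general.*

1. *If $d\ge3$, then $CH^2(U,2)\to CH^1(Z,1)^{\rm ind}$ is surjective.*
2. *If $d\ge4$ and $(e_i,e_j,e_l)\ne(1,1,2)$ for all distinct $i,j,l\in\{1,\dots,m\}$, then $CH^3(U,3)\to CH^2(Z,2)^{\rm ind}$ is surjective.*

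**Previous results.** For $d\ge5$ in (1) and $d\ge6$ in (2), this is the main theorem of Müller-Stach and Saito [MS, Th. 0-1], together with its version for families [MS, Th. 1-1, 1-2]. Their proof uses regulators to Deligne cohomology, variations of mixed Hodge structure and normal functions. Its key computations come from [AS2, AS3], which rest on the duality and Koszul exactness theorems for generalized Jacobian rings in [AS1]. I know of no other proof. Chen and Lewis [CL] gave a Lefschetz pencil proof of a related statement, the vanishing of the reduced regulator on $CH^2(X,1)$ for $d\ge5$. That statement concerns regulators rather than cycles, and does not treat $K_2$.

**What is new.** The proof below replaces this machinery with two applications of the residue theorem (Lemmas 2 and 3) and an exchange of variables in monomials (Lemma 4). It also gives the better bounds on $d$. No result of the papers above is used. The inputs are:

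- the formal properties of higher Chow groups [B1, B2] and their usual description by divisors and tame symbols;
- Riemann–Roch, the residue theorem and Weil reciprocity on a curve;
- textbook facts on complete intersections and on divisors on a product of two curves.

**Sources of the ideas.** Differentiating a relation between cycles goes back to Mumford [Mu]. The twisted vector fields in Lemma 4 come from the work of Clemens, Ein and Voisin on generic hypersurfaces (see [V]), in the explicit form used by Siu [Si]. The exchange of variables is an elementary case of the symmetrizer lemma [DG]. The symbols in §2 are those of [MS].

## 2. Reduction to statements about curves

Throughout, $r\in\{1,2\}$, and $i,j$ are distinct elements of $\{1,\dots,m\}$. The scheme $P_{ij}=Z_i\cap Z_j$ is finite étale over $S$, of degree $de_ie_j$.

A class $\xi\in CH^r(Z,r)$ restricts to classes $\xi_i$ on $Z_i\setminus\bigcup_jP_{ij}$. These have boundaries
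$$c^{ij}\in CH^{r-1}(P_{ij},r-1).$$
Thus $c^{ij}$ is a locally constant function if $r=1$, and a unit if $r=2$. Since $CH^{r-1}(P_{ij},r)=0$, localization identifies $CH^r(Z,r)$ with the group of tuples $(\xi_i)$ for which $c^{ij}$ and $c^{ji}$ cancel. It also shows that $\xi_i$ extends to $Z_i$ when its boundaries are trivial. So **the class of $\xi$ in $CH^r(Z,r)^{\rm ind}$ is determined by the $c^{ij}$.**

Let $W=\{w\in\mathbb Q^m:\sum e_lw_l=0\}$. Then $\Lambda^sW$ is the space of alternating $s$-tensors whose contraction with $(e_l)$ vanishes. Each $w\in W$ gives an element $G^w=\prod G_l^{w_l}$ of $\mathcal O(U)^*\otimes\mathbb Q$. Take the tame symbol first along $Z_i$ and then along $P_{ij}$. Up to an overall sign, this gives the following values, where $f\in\mathcal O(S)^*$:
$$\{G^v,G^w\}\mapsto (v\wedge w)_{ij},\qquad \{G^v,G^w,f\}\mapsto f^{(v\wedge w)_{ij}},\qquad \{G^u,G^v,G^w\}\mapsto\prod_lG_l^{(u\wedge v\wedge w)_{ijl}}.\tag{1}$$
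We show that the boundaries of these symbols span $CH^r(Z,r)^{\rm ind}$.

Let $b_{ij}$ be the average of $c^{ij}$, that is, its trace or norm to $S$ divided by $de_ie_j$. In additive notation, $b_{ji}=-b_{ij}$ and $\sum_je_jb_{ij}=0$. The latter holds because principal divisors on the generic fibre of $Z_i$ have degree zero ($r=1$), or by Weil reciprocity ($r=2$). So $(b_{ij})$ lies in $\Lambda^2W$ or in $\Lambda^2W\otimes\mathcal O(S)^*$. By subtracting symbols of the first or second kind in (1), we can make all averages trivial. We call this *normalizing* $\xi$.

Now clear denominators and pass to $L$. Then $\xi_i$ gives an element of $L(Z_i)^*$ or of $K_2(L(Z_i))$. Its order or tame symbol is $c^{ij}_p$ at $p\in P_{ij}$, and is trivial at all other points. We write $c_p$ when $i,j$ are clear, and we represent points by vectors in $L^4$. Under the respective hypotheses of the Theorem, we prove the following for all $i,j$ and all $p,q\in P_{ij}$.

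**Proposition A.** *If $r=1$, then $c_p=c_q$.*

**Proposition B.** *If $r=2$ and all tame symbols of all the $\xi_i$ lie in $\overline{\mathbb Q}^*$, then $c_p/c_q$ is a root of unity.*

**Proposition C.** *If $r=2$, there is a tensor $a\in\Lambda^3W$, depending only on $\xi$, such that*
$$\operatorname{dlog}\frac{c^{ij}_p}{c^{ij}_q}=\sum_{l\ne0,i,j}a_{ijl}\operatorname{dlog}\frac{G_l(p)}{G_l(q)}\qquad\text{in }\Omega^1_{L/\mathbb Q}.\tag{2}$$

*Proof of the Theorem.* If $r=1$, normalize $\xi$. Then all $c^{ij}$ vanish by Proposition A.

If $r=2$, subtract the combination of symbols of the third kind given by $a$. Then normalize and clear denominators. Now $\operatorname{dlog}(c_p/c_q)=0$, so the ratios $c_p/c_q$ are algebraic numbers. Since $\prod_{p\in P_{ij}}c_p$ is a root of unity, every $c_p$ is algebraic. By Proposition B the ratios are roots of unity, and hence so are the $c_p$. Thus every $c^{ij}$ is torsion on the geometric generic fibre, and therefore over $S$. ∎

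From now on we work over $L$.

## 3. Proof of Propositions A and B

Let $R=L[x_0,\dots,x_3]=\bigoplus R_n$. Extend the coefficients of $G_0,\dots,G_m$ to a transcendence basis $\mathcal T$ of $L/\mathbb Q$. For $0\le l\le m$ and $B\in R_{e_l}$, write $G_l=\sum g_\mu x^\mu$ and $B=\sum B_\mu x^\mu$, and put
$$\partial^l_B=\sum_\mu B_\mu\,\frac{\partial}{\partial g_\mu}.$$
This is a derivation of $L$ that depends linearly on $B$. It acts on $R$ coefficientwise, sends $G_l$ to $B$, and kills the other $G_s$. For any derivation $D$, we write $D\log f=Df/f$.

For each curve $Z_i$, fix an adjunction isomorphism $\omega_{Z_i}\cong\mathcal O_{Z_i}(\kappa)$. We use the notation
$$\kappa=d+e_i-4\ge0,\qquad \sigma=\kappa+e_j .$$
For $M\in R_\sigma$, the quotient $M/G_j$ is a rational $1$-form on $Z_i$. Its residue at $p\in P_{ij}$ is $\rho_pM(p)$, where $\rho_p\ne0$ is independent of $M$. For a function $h:P_{ij}\to L$, put
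$$\langle h,M\rangle_{ij}=\sum_{p\in P_{ij}}h_p\operatorname{Res}_p\frac M{G_j}.$$

**Lemma 1.** *We have $\langle h,M\rangle_{ij}=0$ for all $M\in R_\sigma$ if and only if $h$ is constant.*

*Proof.* The complete intersection $Z_i$ is projectively normal. So the forms $M/G_j$ are all the sections of $\omega_{Z_i}(P_{ij})$. By the residue theorem and Riemann–Roch, their residue vectors are exactly the vectors with sum zero. ∎

For a monomial $A$ of degree $e_j$, remove from $\mathcal T$ the coefficient of $A$ in $G_j$. Let $k_A\subset L$ be the algebraic closure of the field generated by the rest. Then $\partial^j_A$ kills $k_A$, and $L/k_A$ has transcendence degree one. The curve $Z_i$ and the points of $P_{il}$, for $l\ne j$, are defined over $k_A$.

**Lemma 2.** *Let $n:P_{ij}\to\mathbb Q$. Suppose that, for each monomial $A$ of degree $e_j$, a nonzero multiple of $\sum n_p\,p$ is linearly equivalent on $Z_i$ to a divisor of $k_A$-points. Then $n$ is constant.*

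*Proof.* Fix $A$ and $H\in R_\kappa$, and let the function $f$ realize the linear equivalence. The derivation $\partial=\partial^j_A$ kills $G_0$ and $G_i$, so it acts on every local ring of $Z_i$. If $t$ is a local parameter at a point $p$, then
$$\operatorname{Res}_p(H\,\partial\log f)=\operatorname{ord}_p(f)\operatorname{Res}_p(H\,\partial\log t).$$
At a $k_A$-point we can choose $t$ with $\partial t=0$. At $p\in P_{ij}$ we choose $t=G_j/x^{e_j}$, with $x$ a linear form not vanishing at $p$. The last residue is then $\operatorname{Res}_p(HA/G_j)$.

The residue theorem therefore gives $\langle n,HA\rangle_{ij}=0$. The products $HA$ span $R_\sigma$, so Lemma 1 applies. ∎

*Proof of Proposition A.* The function $\xi_i$ shows that $n=c^{ij}$ satisfies the hypothesis of Lemma 2. ∎

*Proof of Proposition B.* Let $\phi:L^*\to\mathbb Q$ be any homomorphism. It suffices to check the hypothesis of Lemma 2 for $n_p=\phi(c_p^{ij})$, because only roots of unity are killed by every $\phi$.

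Fix $A$, put $k=k_A$, and write $Z_i=C\otimes_kL$. Express $\xi_i$ as a finite sum of symbols. Choose a smooth projective curve $T/k$ with $k(T)\subset L$ such that the entries of these symbols, their zeros and poles, and the points of $P_{ij}$ are all defined over $k(T)$. Then $\xi_i$ lifts to $K_2(k(Y))$, where $Y=C\times T$.

Let $\gamma_E$ be the tame symbol of this lift along a curve $E\subset Y$. If $E$ is the section given by $p\in P_{il}$, then $\gamma_E$ is the constant $c^{il}_p\in k^*$. On every other curve dominating $T$, it is $1$. Since $\sum_E\operatorname{div}\gamma_E=0$ and the fibres of $Y\to T$ are disjoint, $\gamma_E$ is also constant when $E$ is a fibre.

Thus $\sum_E[E]\cdot\gamma_E=0$ in $CH^2(Y,1)$, with all $\gamma_E\in k^*$. Multiply by any divisor class $E'$ and push forward to $CH^1(\operatorname{Spec}k,1)=k^*$. This gives
$$\prod_E\gamma_E^{(E\cdot E')}=1.$$
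So the $\mathbb Q$-divisor $\sum\phi(\gamma_E)E$ is numerically trivial, and a nonzero multiple of it lies in $\operatorname{Pic}^0Y=\operatorname{Pic}^0C\times\operatorname{Pic}^0T$. Restricting to the geometric generic fibre $Z_i$ of $Y\to T$ gives the hypothesis of Lemma 2. ∎

## 4. Derivatives of the tame symbols

From now on $r=2$, and the hypotheses of part (2) of the Theorem hold. In particular $\kappa\ge1$. A *graded derivation* means a derivation of the ring $R$ that preserves each $R_n$. It need not be $L$-linear.

**Lemma 3.** *Let $D=\sum_sH_s\delta_s$, where $H_s\in R_\kappa$ and the $\delta_s$ are graded derivations. Suppose that $D$ preserves the ideal $(G_0,G_i)$. Then, for all $A\in R_{e_j}$,*
$$\sum_s\langle\delta_s\log c^{ij},\,H_sA\rangle_{ij}=\sum_{l\ne0,i}\langle\partial^j_A\log c^{il},\,DG_l\rangle_{il}.\tag{3}$$

*Proof.* The derivation $D$ maps $\mathcal O_{Z_i}$ to $\mathcal O_{Z_i}(\kappa)=\omega_{Z_i}$. Put $\partial=\partial^j_A$. The formula
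$$\eta\{f,g\}=\partial\log f\cdot D\log g-D\log f\cdot\partial\log g$$
defines a homomorphism from $K_2(L(Z_i))$ to the rational $1$-forms on $Z_i$.

Let $t$ be a local parameter at $p$, and let $u=c+tw$ be a local unit with value $c\in L^*$. Modulo $t$ we have
$$Du\equiv Dc+w\,Dt,\qquad \partial u\equiv\partial c+w\,\partial t.$$
The terms in $w$ cancel in $\eta\{t,u\}$, so $\eta\{t,u\}-\eta\{t,c\}$ is regular at $p$. Moreover $\eta\{t,t\}=0=\eta\{t,-1\}$, and $\eta$ is regular on symbols of two local units. By bimultiplicativity,
$$\operatorname{Res}_p\eta(\xi_i)=\operatorname{Res}_p\eta\{t,c_p\},$$
where $c_p$ is the tame symbol of $\xi_i$ at $p$.

This residue is zero outside the $P_{il}$. At $p\in P_{il}$, taking $t=G_l/x^{e_l}$ shows that it equals
$$\operatorname{Res}_p\frac{\partial G_l\cdot D\log c_p-DG_l\cdot\partial\log c_p}{G_l}.$$
Since $\partial G_j=A$ and $\partial G_l=0$ for $l\ne j$, the residue theorem gives (3). ∎

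Suppose that a graded derivation $\delta$ sends every $G_l$ to a scalar multiple of itself. For $D=H\delta$, the right side of (3) vanishes. Lemma 1 then gives
$$\delta G_l\in L\,G_l\ \text{ for all } 0\le l\le m\quad\Longrightarrow\quad\delta\log c^{ij}\text{ is constant on }P_{ij}.\tag{4}$$

**Lemma 4.** *Let $0\le l\le m$. If $e_i+e_j=3$, assume that $l\ne i,j$. Then there are $h_p\in L$ such that, for all $B\in R_{e_l}$ and all $p,q\in P_{ij}$,*
$$\partial^l_B\log(c_p/c_q)=h_pB(p)-h_qB(q).$$

*Proof.* First let $i,j,l$ be arbitrary. Take linear forms $x,y$ and forms $N\in R_{e_l-1}$, $H\in R_{\kappa-1}$. The derivation
$$D=H\,(x\,\partial^l_{yN}-y\,\partial^l_{xN})$$
kills all of $G_0,\dots,G_m$. So (3) gives
$$\langle\partial^l_{yN}\log c^{ij},\,xHA\rangle_{ij}=\langle\partial^l_{xN}\log c^{ij},\,yHA\rangle_{ij}.$$
Thus, for monomials $B$ and $M$, the number $\langle\partial^l_B\log c^{ij},M\rangle_{ij}$ is unchanged when a variable of $B$ is exchanged with a variable of $M$. Such exchanges connect any two factorizations of a monomial into factors of degrees $e_l$ and $\sigma$. Hence there is a linear functional $\lambda^{ij}_l$ on $R_{e_l+\sigma}$ with
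$$\langle\partial^l_B\log c^{ij},M\rangle_{ij}=\lambda^{ij}_l(BM)\qquad(B\in R_{e_l},\ M\in R_\sigma).\tag{5}$$
For $l\ne0,i,j$, formula (3) with $D=H\partial^l_B$, $H\in R_\kappa$, says that
$$\lambda^{ij}_l=\lambda^{il}_j.\tag{6}$$

Now let $l$ be as in the lemma. The assertion is symmetric in $i$ and $j$, since $c^{ji}=1/c^{ij}$. So we may assume $e_i\ge e_j$. We claim that $\lambda=\lambda^{ij}_l$ vanishes on the ideal $(G_0,G_i,G_j)$ in degree $e_l+\sigma$.

The left side of (5) is zero whenever $M$ vanishes on $P_{ij}$. So $\lambda$ kills the multiples of each of the three generators that has degree at most $\sigma$. This covers $G_i$ and $G_j$. It also covers $G_0$ if $e_i+e_j\ge4$. If $e_i+e_j\le3$, we treat $G_0$ as follows.

- If $l=0$, then $\lambda(G_0M)=\langle\partial^0_{G_0}\log c^{ij},M\rangle_{ij}=0$, by (4) and Lemma 1.
- If $e_i=e_j=e_l=1$, then $e_l+\sigma=d-1$, and $G_0$ has no nonzero multiples in this degree.
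- Otherwise $l\ne0,i,j$, and the exclusion of $(1,1,2)$ forces $e_i+e_l\ge4$. So $\lambda^{il}_j$ kills the multiples of $G_0$, and (6) applies.

This proves the claim. The complete intersection ideal $(G_0,G_i,G_j)$ is the full homogeneous ideal of the reduced set $P_{ij}$. So $\lambda$ is a linear combination of evaluations at its points, say $\lambda(N)=\sum_ph_p\rho_pN(p)$. By (5) and Lemma 1, the function $p\mapsto\partial^l_B\log c_p-h_pB(p)$ is constant. ∎

## 5. Proof of Proposition C

Let $l\ne0,i,j$, and take $B=G_l$ in Lemma 4. By (4), the value $h_pG_l(p)$ is independent of $p$. Call it $a_{ijl}\in L$. Then
$$\partial^l_B\log\frac{c_p}{c_q}=a_{ijl}\left(\frac{B(p)}{G_l(p)}-\frac{B(q)}{G_l(q)}\right).\tag{7}$$
This identity determines $a_{ijl}$, independently of the vectors chosen to represent the points. Entries of $a$ with a repeated index are defined to be zero.

**Step 1: formula (2) holds.** Fix vectors $p,q$ representing distinct points of $P_{ij}$. Choose linear coordinates $y_0,\dots,y_3$ in which
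$$p=(1,0,0,0),\qquad q=(0,1,0,0).$$
If $e_i+e_j=3$, we also arrange that $G_i$ and $G_j$ are, in some order, scalar multiples of $y_3$ and $y_0y_1+y_2^2+y_3^2$. This is possible because the quadric and its plane section are smooth. Indeed, $p$ and $q$ span a hyperbolic plane. Its orthogonal complement has an orthogonal basis whose first vector is killed by the linear form, and it remains to rescale that basis.

Let $\delta$ be any derivation of $L$. Extend it to $R$ by $\delta y_0=\dots=\delta y_3=0$, and put $B_l=\delta G_l$. Then $B_l(p)=\delta(G_l(p))$, and likewise for $q$. The graded derivation $\delta-\sum_l\partial^l_{B_l}$ kills every $G_l$, so (4) gives
$$\delta\log(c_p/c_q)=\sum_{l=0}^m\partial^l_{B_l}\log(c_p/c_q).$$

For $l\in\{0,i,j\}$ we have $B_l(p)=B_l(q)=0$, so the $l$-th term vanishes by Lemma 4. In the case excluded from that lemma, our coordinates give $B_l\in L\,G_l$, and the term vanishes by (4). By (7), each remaining term equals $a_{ijl}\,\delta\log\big(G_l(p)/G_l(q)\big)$. Since $\delta$ was arbitrary, (2) follows.

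**Step 2: $a\in\Lambda^3W\otimes L$.** In (2), multiply the vector $p$ by a transcendental scalar. The left side is unchanged, so $\sum_le_la_{ijl}=0$. Also $a_{jil}=-a_{ijl}$, because $c^{ji}=1/c^{ij}$.

By (5), (7) and Lemma 1, for $l\ne0,i,j$ we have
$$\lambda^{ij}_l(N)=a_{ijl}\sum_{p\in P_{ij}}\operatorname{Res}_p\frac N{G_jG_l},\qquad \lambda^{il}_j(N)=a_{ilj}\sum_{p\in P_{il}}\operatorname{Res}_p\frac N{G_jG_l}.$$
The two sums are opposite, by the residue theorem on $Z_i$. They are not identically zero, by Lemma 1, because some $B/G_l$ is nonconstant on $P_{ij}$. So (6) gives $a_{ilj}=-a_{ijl}$, and $a$ is alternating.

**Step 3: $a$ is rational.** Fix $i,j$. Write $a_l=a_{ijl}$ and $u_l=G_l(p)/G_l(q)$ for $l\ne0,i,j$, with all points normalized by $x_0=1$. Let $k\subset L$ be the common kernel of the derivations $\partial^0_A$, $A\in R_d$. It is the algebraic closure of the field generated by $\mathcal T$ with the coefficients of $G_0$ removed. Differentiating the transversal equations $G_0(p)=G_i(p)=G_j(p)=0$ shows that
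$$\partial^0_A\text{ kills the coordinates of }p\iff A(p)=0.\tag{8}$$

The exterior derivative of (2) is
$$\sum_l\mathrm da_l\wedge\operatorname{dlog}u_l=0.$$
Fix $l$, and evaluate this $2$-form on the pair $(\partial^0_A,\partial^l_B)$, where $A(p)=A(q)=0$, $B(q)=0$ and $B(p)\ne0$. The first derivation kills every $u_s$. The second kills every $u_s$ except $u_l$, which it does not kill. Hence $\partial^0_Aa_l=0$.

This holds for every pair of distinct points of $P_{ij}$, a set of at least four points. Any three points impose independent conditions on $R_d$, so the forms vanishing at two of the three span $R_d$. Thus every $\partial^0_A$ kills $a_l$, and $a_l\in k$.

The smooth connected curve $\Gamma=\{G_i=G_j=0\}$ is defined over $k$. By (8), $(p,q)$ is a generic point of $\Gamma\times\Gamma$ over $k$. By (2), $c_p/c_q$ is algebraic over $k(p,q)$. So (2) gives an identity between logarithmic forms, with constant coefficients $a_l$, on a normal finite cover of $\Gamma\times\Gamma$.

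Choose $z\in\Gamma(k)$ with $G_l(z)=0$. By (G), neither $x_0$ nor any $G_s$ with $s\ne0,i,j,l$ vanishes at $z$. Take the residue of (2) along a prime divisor above $\{z\}\times\Gamma$. We obtain
$$\operatorname{ord}(c_p/c_q)=a_l\operatorname{ord}(u_l),\qquad\operatorname{ord}(u_l)>0.$$
Hence $a_l\in\mathbb Q$. This proves Proposition C and completes the proof of the Theorem. ∎
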